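\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}

\title[Circular law for random Markov matrices]{A Short Proof of the
  Circular Law for Random Markov Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\NRM}[1]{\|#1\|}
\newcommand{\ANG}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
  Let $M$ be the Markov matrix obtained by normalizing the rows of an
  $n\times n$ matrix whose entries are i.i.d.\ and nonnegative, with mean $m$,
  finite variance $\sigma^2>0$, and bounded density. Bordenave, Caputo and
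  Chafa\"{\i} proved that the empirical spectral distribution of $\sqrt{n}M$
  tends almost surely to the uniform law on the centered disc of radius
  $\sigma/m$. We give a short and self-contained proof of this theorem, under
  the same assumptions. It involves no singular values, no Stieltjes
  transforms, and no comparison with another ensemble. Once a few rows are set
  aside, each remaining row has little chance of bringing the squared volume
  spanned by the rows noticeably below its conditional mean. Expressed as a
  bound on a negative moment, this property tensorizes by the Jensen
  inequality, and the theorem reduces to the computation of a second moment.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

For an $n\times n$ complex matrix $A$ with eigenvalues
$\lambda_1(A),\ldots,\lambda_n(A)$, repeated according to their algebraic
multiplicity, and for a compactly supported probability measure $\mu$ on
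$\dC$, set
$$
\mu_A:=\frac1n\sum_{k=1}^n\delta_{\lambda_k(A)}
\quad\text{and}\quad
U_\mu(z):=-\int_{\dC}\log|z-\lambda|\,\mu(d\lambda).
$$
These are the \emph{empirical spectral distribution} of $A$ and the
\emph{logarithmic potential} of $\mu$. They are linked by
\begin{equation}\label{eq:pot}
  U_{\mu_A}(z)=-\frac1n\log|\det(A-zI)|.
\end{equation}
We write $\mathcal{U}_r$ for the uniform law on $\{z\in\dC:|z|\leq r\}$. The
space $\dC^n$ carries its usual Hermitian product $\ANG{\cdot,\cdot}$, norm
$\NRM{\cdot}$, and basis $e_1,\ldots,e_n$. As usual, \emph{a.s.}\ stands for
almost surely, \emph{a.e.}\ refers to the Lebesgue measure, and $n\gg1$ means
for all sufficiently large $n$.

If $X$ is $n\times n$ with i.i.d.\ entries of unit variance, then a.s.\
$\mu_{n^{-1/2}X}$ tends weakly to $\mathcal{U}_1$. This is the circular law,
proved in this generality by Tao and Vu \cite{TV} after the work of Girko
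\cite{Girko}, Bai \cite{Bai}, and many others; see the survey \cite{BC}. The
classical route, called Hermitization, expresses \eqref{eq:pot} through the
singular values of $A-zI$. One must then find their limiting distribution, and
show that the small ones contribute little. In this note we estimate the
determinant directly.

\subsection{The Markov model and main results}

Let $(X_{i,j})_{i,j\geq1}$ be i.i.d.\ nonnegative random variables with a
bounded density, mean $m$, and variance $0<\sigma^2<\infty$. These assumptions
are in force throughout. The $n\times n$ random Markov matrix $M$ is defined
a.s.\ by
$$
M_{i,j}:=\frac{X_{i,j}}{\rho_i}
\quad\text{where}\quad
\rho_i:=X_{i,1}+\cdots+X_{i,n}.
$$
Our aim is a new proof of the main result of Bordenave, Caputo and Chafa\"{\i}
\cite[th.~1.3]{BCC}.

\begin{thm}[Circular law]\label{th:circular}
  A.s.\ $\mu_{\sqrt{n}M}$ converges weakly to $\mathcal{U}_{\sigma/m}$ as
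  $n\to\infty$.
\end{thm}

We deduce it from two moment estimates, whose statement needs some notation.
Dividing all the $X_{i,j}$ by $m$ does not change $M$, so we assume that $m=1$.
Let $u:=n^{-1/2}(1,\ldots,1)$, let $J$ be the $n\times n$ matrix with all
entries equal to $1/n$, and set
$$
A:=\sigma^{-1}\sqrt{n}\,(M-J).
$$
Fix $z\in\dC\setminus\{0\}$. The letter $C$ denotes positive constants which
depend only on $z$ and on the law of $X_{1,1}$, and $C_\varepsilon$ may depend
in addition on $\varepsilon$. Let $R_i$ be the $i^{\text{th}}$ row of $A-zI$
multiplied by $\rho_i/\sqrt{n}$. If
$$
\xi_i:=\sigma^{-1}(X_{i,1}-1,\ldots,X_{i,n}-1)
\quad\text{and}\quad
\gamma_i:=\ANG{\xi_i,u},
$$
then $\rho_i=n+\sigma\sqrt{n}\,\gamma_i$, and therefore
\begin{equation}\label{eq:rows}
  R_i=w_i+Y_i
  \quad\text{where}\quad
  w_i:=-\sqrt{n}\,z\,e_i
  \quad\text{and}\quad
  Y_i:=\xi_i-\gamma_i(u+\sigma z e_i).
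\end{equation}
The vectors $w_i$ are deterministic and orthogonal, while the $Y_i$ are
independent and centered.

The \emph{squared volume} spanned by $x_1,\ldots,x_k\in\dC^n$ is the Gram
determinant
$$
G(x_1,\ldots,x_k):=\det(\ANG{x_i,x_j})_{1\leq i,j\leq k}
=\NRM{x_1\wedge\cdots\wedge x_k}^2,
$$
equal to $1$ for the empty family. For every $i$, the ``base times height''
formula reads
\begin{equation}\label{eq:base}
  G(x_1,\ldots,x_k)
  =G(x_j:j\neq i)\,\mathrm{dist}(x_i,\mathrm{span}\{x_j:j\neq i\})^2.
\end{equation}
For $1\leq k\leq n$, we will compare
$$
V_k:=G(R_1,\ldots,R_k)
\quad\text{and}\quad
\Pi_k:=\prod_{d=1}^k\max(d,n|z|^2).
$$

\begin{thm}[Mean squared volume]\label{th:mean}
  We have $\dE V_k\geq\Pi_k$ for $1\leq k<n$, and
  $$
  \dE V_n\leq(n+1)(en)^{\sigma^2|z|^2}\,\Pi_n.
  $$
\end{thm}

Thus $V_n$ is rarely much larger than $\Pi_n$. The next estimate shows that it
is rarely much smaller, and is the heart of the matter.

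\begin{thm}[Negative moment]\label{th:negative}
  As $n\to\infty$,
  $$
  \dE\bigl[(V_n/\Pi_n)^{-1/8}\bigr]\leq e^{o(n)}.
  $$
\end{thm}

Theorems \ref{th:circular}, \ref{th:mean} and \ref{th:negative} are proved in
sections \ref{se:circular}, \ref{se:mean} and \ref{se:negative}. Three lemmas
are needed, and each is proved in full in an appendix. No result of random
matrix theory is used.

\subsection{Discussion and open questions}

The proof of theorem \ref{th:circular} in \cite{BCC} goes through
Hermitization. It takes the limiting singular value distribution from Dozier
and Silverstein \cite{DS}, and its logarithmic integral from Pan and Zhou
\cite{PZ}. It bounds the smallest singular value by means of the density. It
controls the other small singular values by interlacing, the negative second
moment identity, and the distance lemma of \cite{TV}, which rests on the
Talagrand concentration inequality. Related models with prescribed row sums
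were later studied in \cite{NV,Nguyen}. For independent entries, streamlined
arguments are presented by Sah, Sahasrabudhe and Sawhney \cite{SSS}, in the
sparse case, and by Bai and Hu \cite{BH}. Both work with singular values.

The closest method to ours is that of Han and Song \cite{HS}, who derive the
circular law by comparing $|\det(A-zI)|^2$ with its expectation. We use the
same comparison, which for $z=0$ is also the subject of earlier work on
permanent estimators \cite{Barvinok,FRZ,CV}. The models of \cite{HS} have
independent entries, or independent pairs of entries, and do not include $M$.
On the other hand they allow sparse variance profiles, which we do not treat.
The comparison is obtained there in four steps: approximation of the entries by
bounded smoothed variables, a combinatorial bound on the fourth moment of the
determinant, exponential concentration of its logarithm combined with the
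Paley--Zygmund inequality, and a row replacement leading back to the original
law.

Here the Chebyshev inequality for a single row (lemma \ref{le:row}) and the
Jensen inequality (lemma \ref{le:tensor}) take the place of these steps, and
they give almost sure convergence at once. Averaging a squared determinant one
row at a time is an idea of Barvinok \cite{Barvinok}, whose argument loses a
constant factor per row. Our observation is that after deleting $o(n)$ rows,
the loss drops to $1+o(1)$ per row, even with the shift $z$ and with only two
moments. We also borrow from \cite{TV} the use of \eqref{eq:base} with a crude
treatment of the last rows, and from \cite{BCC} the clearing of the
denominators $\rho_i$ and the way in which the density is used.

The bound on the density serves only in lemma \ref{le:row}(ii), a statement
which is false for laws with atoms. We do not know whether an equally short
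argument covers such laws. The results of \cite{BCC} on the singular values and
on the extreme eigenvalues of $M$ are neither needed nor reproved here.

\section{Proof of theorem \ref{th:circular}}\label{se:circular}

The matrices $M$ and $M-J$ preserve the line $\dC u$, on which they act as $1$
and $0$, and they induce the same map on $\dC^n/\dC u$ (this is the deflation
of Brauer \cite{Brauer}). Hence $\mu_{\sigma^{-1}\sqrt{n}M}$ and $\mu_A$ differ
only by the position of one atom of mass $1/n$, and it suffices to show that
a.s.\ $\mu_A\to\mathcal{U}_1$ weakly.

Fix $z\neq0$. We have $V_n=|\det(A-zI)|^2\prod_{i=1}^n(\rho_i^2/n)$, so that by
\eqref{eq:pot},
\begin{equation}\label{eq:three}
  -2U_{\mu_A}(z)
  =\frac1n\log\frac{\Pi_n}{n^n}
  +\frac1n\log\frac{V_n}{\Pi_n}
  -\frac2n\sum_{i=1}^n\log\frac{\rho_i}{n}.
\end{equation}
The first term on the right is a Riemann sum, which converges to
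$$
\int_0^1\log\max(s,|z|^2)\,ds=-2U_{\mathcal{U}_1}(z).
$$
The equality holds because $|\lambda|^2$ is uniform on $[0,1]$ under
$\mathcal{U}_1$, and the mean of $\log|z-\lambda|^2$ on the circle
$|\lambda|^2=s$ is $\log\max(s,|z|^2)$.

For every $\varepsilon>0$, theorems \ref{th:mean} and \ref{th:negative} and the
Markov inequality give
$$
\dP(V_n\geq e^{\varepsilon n}\Pi_n)\leq e^{-\varepsilon n+o(n)}
\quad\text{and}\quad
\dP(V_n\leq e^{-\varepsilon n}\Pi_n)\leq e^{-\varepsilon n/8+o(n)}.
$$
By the Borel--Cantelli lemma, the second term in \eqref{eq:three} tends a.s.\
to $0$.

For the third term, we start from
$$
\min_{1\leq i\leq n}\log\frac{\rho_i}{n}
\leq\frac1n\sum_{i=1}^n\log\frac{\rho_i}{n}
\leq\frac1{n^2}\sum_{i,j=1}^n(X_{i,j}-1).
$$
The right hand side is centered with summable variance $\sigma^2/n^2$. As for
the left hand side, fix $0<\varepsilon<1$. Since $X_{1,1}\geq0$, we have
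$q:=\dE e^{\theta(1-\varepsilon-X_{1,1})}=1-\varepsilon\theta+o(\theta)$ as
$\theta\downarrow0$. Thus $q<1$ for some $\theta>0$, and
$\dP(\min_i\rho_i\leq(1-\varepsilon)n)\leq nq^n$ is summable. By the
Borel--Cantelli lemma again, the third term tends a.s.\ to $0$.

We have shown that for each $z\neq0$, a.s.\
$U_{\mu_A}(z)\to U_{\mathcal{U}_1}(z)$. By the Fubini theorem, a.s.\ this
convergence holds for a.e.\ $z$, and lemma \ref{le:potential} ends the proof.
\qed

\section{Proof of theorem \ref{th:mean}}\label{se:mean}

Set $t:=n|z|^2$ and $c:=\sigma^2|z|^2$. Expand
$(w_1+Y_1)\wedge\cdots\wedge(w_k+Y_k)$ into $2^k$ terms. Any two of them are
orthogonal in $L^2$, because some $Y_i$, which is centered and independent of
the others, occurs in exactly one of the two. Hence
$$
\dE V_k=\sum_{S\subset\{1,\ldots,k\}}
\dE\,G\bigl((w_i)_{i\in S},(Y_i)_{i\in\{1,\ldots,k\}\setminus S}\bigr).
$$
If $S$ has $j$ elements then $G((w_i)_{i\in S})=t^j$. Append the $k-j$ vectors
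$Y_i$ one at a time. When $r$ vectors are present, either their volume is zero
or their span has codimension $d=n-r$. By \eqref{eq:base} and lemma
\ref{le:row}(i), the next vector thus multiplies the expectation of $G$ by a
factor between $d-1$ and $d+c$. It follows that
$$
\sum_{j=0}^k\binom kj t^j\prod_{d=n-k+1}^{n-j}(d-1)
\;\leq\;\dE V_k\;\leq\;
\sum_{j=0}^k\binom kj t^j\prod_{d=n-k+1}^{n-j}(d+c).
$$
If $k<n$, the product on the left consists of $k-j$ distinct positive integers,
and is at least $(k-j)!$. If $k=n$, the product on the right is at most
$(n-j)!\prod_{d=1}^n(1+c/d)\leq(n-j)!\,(en)^c$. Both claims now follow from
$$
\max_{0\leq j\leq k}\binom kj t^j(k-j)!
=\max_{0\leq j\leq k}\;t^j\prod_{d=j+1}^kd
=\Pi_k,
$$
where the maximum is attained at $j=\min(k,\lfloor t\rfloor)$. \qed

\section{Proof of theorem \ref{th:negative}}\label{se:negative}

By lemma \ref{le:row}(ii), a.s.\ no row $R_i$ lies in the span of the others,
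so that $V_1,\ldots,V_n$ are a.s.\ positive. Fix $0<\varepsilon<1/2$, and for
$n\gg1$ set
$$
\ell:=\lceil n^{4/5}\rceil
\quad\text{and}\quad
k:=n-\ell.
$$
Let $\dE_i$ and $\dP_i$ denote integration with respect to $R_i$ alone. For
$i\leq k$, formula \eqref{eq:base} gives
$$
Z:=\frac{V_k}{\dE_iV_k}=\frac{D}{\dE_iD}
\quad\text{where}\quad
D:=\mathrm{dist}(R_i,\mathrm{span}\{R_j:j\leq k,\,j\neq i\})^2.
$$
This span is independent of $R_i$ and has codimension larger than $\ell$. Lemma
\ref{le:row} therefore yields
$$
\dE_iZ^{-1/4}\leq Cn^{3/4}
\quad\text{and}\quad
\dP_i(Z<1-\varepsilon)\leq C_\varepsilon n^{-4/5}.
$$
We split according to whether $Z\geq1-\varepsilon$, and use the Cauchy--Schwarz
inequality. Since $3/4<4/5$ and $(1-\varepsilon)^{-1/8}<1+\varepsilon$, we get
$$
\dE_iZ^{-1/8}
\leq(1-\varepsilon)^{-1/8}+\bigl(C_\varepsilon n^{3/4-4/5}\bigr)^{1/2}
\leq1+\varepsilon
$$
for $n\gg1$, uniformly in $i$ and in the other rows. By lemma \ref{le:tensor}
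and theorem \ref{th:mean},
$$
\dE\bigl[V_k^{-1/8}\bigr]
\leq(1+\varepsilon)^k(\dE V_k)^{-1/8}
\leq e^{\varepsilon n}\,\Pi_k^{-1/8}.
$$
Now put back the last $\ell$ rows one at a time. By \eqref{eq:base}, lemma
\ref{le:row}(ii) and the Cauchy--Schwarz inequality,
$\dE[V_{j+1}^{-1/8}]\leq Cn^{1/4}\,\dE[V_j^{-1/8}]$ for $k\leq j<n$. Since also
$\Pi_n\leq(Cn)^\ell\,\Pi_k$, we obtain
$$
\dE\bigl[(V_n/\Pi_n)^{-1/8}\bigr]
\leq e^{\varepsilon n}(Cn)^{\ell}
=e^{\varepsilon n+o(n)}.
$$
As $\varepsilon$ is arbitrarily small, the theorem follows. \qed

\begin{rem}[Independent entries]
  Lemma \ref{le:row} remains true, with an easier proof, if $Y_i$ is replaced
  by $\xi_i$ in \eqref{eq:rows}. The same argument, without the third term of
  \eqref{eq:three}, thus proves the almost sure circular law for real i.i.d.\
  centered entries with unit variance and bounded density.
\end{rem}

\appendix

\section{Distance from a row to a subspace}\label{se:row}

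Part (ii) below adapts the small ball argument in the proof of
\cite[th.~1.4]{BCC}. Part (iii) is an instance of the known principle that
lower tails of nonnegative quadratic forms require few moments, see e.g.\
\cite{Oliveira}.

\begin{lem}[One row]\label{le:row}
  Let $R_i=w_i+Y_i$ be as in \eqref{eq:rows}. Let $H\subset\dC^n$ be a
  deterministic subspace of codimension $d\geq1$, let $P$ be the orthogonal
  projection onto $H^\perp$, and set $D:=\mathrm{dist}(R_i,H)^2=\NRM{PR_i}^2$
  and $c:=\sigma^2|z|^2$. Then
  \begin{itemize}
  \item[(i)] $d-1\leq\dE\NRM{PY_i}^2\leq d+c$ and $\dE D\leq Cn$,
  \item[(ii)] $\dE[D^{-1/4}]\leq C\sqrt{n}$,
  \item[(iii)] $\dP(D<(1-\varepsilon)\dE D)\leq C_\varepsilon/d$ for every
    $0<\varepsilon<1$.
  \end{itemize}
\end{lem}

\begin{proof}
  We drop the index $i$ from $R,w,Y,\xi,\gamma$ and set $b:=u+\sigma ze_i$, so
  that $Y=\xi-\gamma b$. In this proof $\xi_1,\ldots,\xi_n$ denote the
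  coordinates of $\xi$. They are real, i.i.d., centered, of unit variance, and
  their density is bounded by some constant $B$.

  \textbf{Proof of (i).} We have $\dE\gamma^2=1$ and $\dE[\gamma\xi]=u$. Hence
  $\xi-\gamma u$ is uncorrelated with $\gamma$, and its covariance matrix is
  the orthogonal projection onto $u^\perp$. Since
  $Y=(\xi-\gamma u)-\sigma z\gamma e_i$,
  $$
  \dE\NRM{PY}^2=d-\NRM{Pu}^2+c\NRM{Pe_i}^2\in[d-1,d+c].
  $$
  Moreover $\dE D=\NRM{Pw}^2+\dE\NRM{PY}^2\leq n|z|^2+n+c$.

  \textbf{Proof of (ii).} Write $x\cdot y:=\sum_jx_jy_j$, and pick a unit
  vector $v$ with $\bar v\in H^\perp$. Then
  $$
  \sqrt{D}\geq|R\cdot v|=|w\cdot v+\xi\cdot y|
  \quad\text{where}\quad
  y:=v-(b\cdot v)u.
  $$
  The coordinates of $v-y$ are all equal, and $u\cdot y=-\sigma zv_i$.
  Consequently $v_j=y_j-y_i-(u\cdot y)/(\sigma z)$ for every $j$, which gives
  $$
  n^{-1/2}\leq\max_j|v_j|
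  \leq\Bigl(2+\frac{\sqrt{n}}{\sigma|z|}\Bigr)\max_j|y_j|.
  $$
  Thus $|y_j|\geq1/(Cn)$ for some $j$, and $\sqrt{D}\geq|\xi_j-a|/(Cn)$ where
  $a\in\dC$ depends only on the other coordinates of $\xi$. It remains to
  condition on these, and to note that for every fixed $a$,
  $$
  \dE|\xi_j-a|^{-1/2}\leq\dE|\xi_j-\Re a|^{-1/2}
  \leq1+B\int_{-1}^1|s|^{-1/2}\,ds=1+4B.
  $$

  \textbf{Proof of (iii).} Set $h:=\dE D\geq d-1$. It is enough to bound
  $\dP(D<(1-5\varepsilon)h)$. Enlarging $C_\varepsilon$ if necessary, we may
  assume that $d$ is so large that $d\leq2h$ and $c\leq\varepsilon h$. By
  truncating and centering, choose a bounded real function $f$, depending only
  on $\varepsilon$ and on the law of $\xi_1$, such that $\eta_j:=f(\xi_j)$ is
  centered and $\dE(\xi_j-\eta_j)^2\leq\varepsilon$. Put $\zeta:=2\xi-\eta$.
  From $\NRM{P(Y-\eta)}^2\geq0$ we get
  $\NRM{PY}^2\geq\Re\ANG{P\eta,2Y-\eta}$, and so
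  \begin{equation}\label{eq:lower}
    D\geq\NRM{Pw}^2+Q+T_1+T_2,
  \end{equation}
  where
  $$
  Q:=\Re\ANG{P\eta,\zeta},\qquad
  T_1:=2\Re\ANG{Pw,Y},\qquad
  T_2:=-2\gamma\Re\ANG{\eta,Pb}.
  $$
  Part (i) for a projection of rank one gives
  $\dE T_1^2\leq4(1+c)\NRM{Pw}^2\leq Ch$. The Cauchy--Schwarz inequality gives
  $\dE|T_2|\leq2(\dE\eta_1^2)^{1/2}\NRM{b}\leq C$. Next, the real symmetric
  matrix $p_{j,k}:=\Re P_{j,k}$ has trace $d$ and satisfies
  $\sum_{j,k}p_{j,k}^2\leq d$. Hence
  $$
  \dE Q=d\,\dE[\eta_1\zeta_1]
  =d\bigl(1-\dE(\xi_1-\eta_1)^2\bigr)\geq(1-\varepsilon)d
  $$
  and
  $$
  Q-\dE Q=\sum_jp_{j,j}\bigl(\eta_j\zeta_j-\dE[\eta_j\zeta_j]\bigr)
  +\sum_{j<k}p_{j,k}(\eta_j\zeta_k+\eta_k\zeta_j).
  $$
  The summands are in $L^2$ because $f$ is bounded. They are pairwise
  orthogonal because the pairs $(\eta_j,\zeta_j)$ are independent and centered.
  Thus $\mathrm{Var}(Q)\leq C_\varepsilon d\leq2C_\varepsilon h$. Finally, by
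  (i),
  $$
  \NRM{Pw}^2+\dE Q\geq(1-\varepsilon)(h-c)\geq(1-2\varepsilon)h.
  $$
  In view of \eqref{eq:lower}, if $D<(1-5\varepsilon)h$ then one of
  $|Q-\dE Q|$, $|T_1|$, $|T_2|$ exceeds $\varepsilon h$. By the Chebyshev and
  Markov inequalities, this has probability at most
  $C_\varepsilon/h\leq2C_\varepsilon/d$.
\end{proof}

\section{Tensorization}\label{se:tensor}

The next lemma is a form of the tensorization familiar from reverse
hypercontractivity \cite{Borell}. Compare also with the row by row argument of
\cite{Barvinok}.

\begin{lem}[Tensorization of negative moments]\label{le:tensor}
  Let $V$ be an a.s.\ positive and integrable function of independent random
  variables $R_1,\ldots,R_k$, and let $\dE_i$ denote integration with respect
  to $R_i$ alone. Let $s,\kappa>0$. If a.s.\
  $\dE_i[(V/\dE_iV)^{-s}]\leq\kappa$ for every $i$, then
  $$
  \dE[V^{-s}]\leq\kappa^k(\dE V)^{-s}.
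  $$
\end{lem}

\begin{proof}
  Let $F_i:=\dE_{i+1}\cdots\dE_kV$, so that $F_0=\dE V$ and $F_k=V$. Fix
  $1\leq i\leq k$, and write $\dE':=\dE_{i+1}\cdots\dE_k$ and $W:=\dE_iV$. The
  weight $W/F_{i-1}$ has mean one under $\dE'$. The Jensen inequality for the
  convex function $x\mapsto x^{-s}$ then gives
  $$
  \Bigl(\frac{F_i}{F_{i-1}}\Bigr)^{-s}
  =\Bigl(\dE'\Bigl[\frac{W}{F_{i-1}}\,\frac VW\Bigr]\Bigr)^{-s}
  \leq\dE'\Bigl[\frac{W}{F_{i-1}}\Bigl(\frac VW\Bigr)^{-s}\Bigr].
  $$
  Neither $W$ nor $F_{i-1}$ depends on $R_i$. Applying $\dE_i$, which commutes
  with $\dE'$, we find $\dE_i[F_i^{-s}]\leq\kappa F_{i-1}^{-s}$. Hence
  $\dE[F_i^{-s}]\leq\kappa\,\dE[F_{i-1}^{-s}]$, and we conclude by induction.
\end{proof}

\section{Logarithmic potential}\label{se:potential}

We end with a standard fact. Its proof is a variant of the $L^2$ argument
behind the replacement principle of \cite{TV}.

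\begin{lem}[From potentials to measures]\label{le:potential}
  Let $\mu,\mu_1,\mu_2,\ldots$ be probability measures on $\dC$, each with
  compact support. If $U_{\mu_n}\to U_\mu$ a.e.\ then $\mu_n\to\mu$ weakly.
\end{lem}

\begin{proof}
  Let $K:=\{z\in\dC:|z|\leq r\}$ with $r\geq1$. We have
  $$
  \sup_{\lambda\in\dC}\int_K
  \Bigl(\log\frac{|z-\lambda|}{1+|\lambda|}\Bigr)^2dz<\infty,
  $$
  because $\log|\cdot|$ is locally square integrable and the ratio lies in
  $[1/4,3/2]$ when $|\lambda|\geq2r$. Set
  $a_n:=\int\log(1+|\lambda|)\,\mu_n(d\lambda)$. By the Jensen inequality,
  $(U_{\mu_n}+a_n)_{n\geq1}$ is bounded in $L^2(K)$. In the same way
  $U_\mu\in L^2(K)$, so $U_{\mu_n}$ has a finite limit a.e.\ on $K$. By the
  Fatou lemma, no subsequence of $(a_n)_{n\geq1}$ can then tend to infinity.
  Therefore $(U_{\mu_n})_{n\geq1}$ is bounded in $L^2(K)$, hence uniformly
  integrable, and it converges to $U_\mu$ in $L^1(K)$. Since
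  $\Delta\log|\cdot|=2\pi\delta_0$ in the sense of distributions, we get for
  every smooth $\varphi$ with compact support,
  $$
  \int\varphi\,d\mu_n
  =-\frac1{2\pi}\int U_{\mu_n}\Delta\varphi\,dz
  \underset{n\to\infty}{\longrightarrow}
  -\frac1{2\pi}\int U_{\mu}\Delta\varphi\,dz
  =\int\varphi\,d\mu.
  $$
  As $\mu$ is a probability measure, this implies weak convergence.
\end{proof}

\end{document}
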